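\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Aminus}{\mathcal A_{-1}}
\newcommand{\mucal}{\mu_{\rm cal}}
\newcommand{\cQ}{\mathcal Q}
\title{Symmetry of degree~$-1$ minimizers of a chiral magnetic energy\\
beyond the range of the calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the planar energy of a chiral magnet with Dzyaloshinskii--Moriya constant $\kappa\ne0$ in an applied field $h>0$.
A pointwise calibration is known to identify the minimizers of degree $-1$ as the translates of a Bloch skyrmion.
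It works down to a field which is numerically $0.729\,\kappa^2$, and below this field its remainder changes sign.
We prove that the classification persists below this field, and that it holds for all $h\ge\frac{25}{36}\kappa^2\approx0.694\,\kappa^2$.
The negative part of the remainder is controlled by a nonlocal inequality on the level sets of the polar angle, derived from the isoperimetric inequality.
We also show that, in every degree, the energy is bounded from below if and only if $h\ge\pi^2\kappa^2/16$.
The symmetry of minimizers in the rest of the interval $\pi^2/16\le h/\kappa^2<25/36$ is left open.
\end{abstract}
\tableofcontents

\section{Introduction}

In a ferromagnet without a center of inversion, the Dzyaloshinskii--Moriya interaction (DMI) favors one sense of rotation of the magnetization.
It can thereby stabilize localized textures of nonzero degree, the magnetic skyrmions~\cite{BY89,BH94}.
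In an applied field, a thin film of such a material is modeled by
\begin{equation}\label{energy}
E_{\kappa,h}(m)=\int_{\R^2}\Big(\frac12|\nabla m|^2-2\kappa\,w\cdot J\nabla m_3+h(1-m_3)\Big)\dd x ,
\end{equation}
where $m=(w,m_3)\colon\R^2\to\mathbb S^2$, $\kappa\ne0$, $h>0$ and $J(x_1,x_2)=(-x_2,x_1)$.
The middle term is the bulk DMI $\kappa\,m\cdot\operatorname{curl}m$ after an integration by parts.
For $d\in\mathbb Z$ we put
\[
\mathcal A_d=\{m:\ |m|=1\text{ a.e.},\ m-e_3\in H^1(\R^2;\R^3),\ Q(m)=d\},\qquad
Q(m)=\frac1{4\pi}\int m\cdot(\partial_1m\times\partial_2m).
\]
Up to symmetries, the problem depends only on $\mu=|\kappa|/\sqrt h$.

Melcher~\cite{Mel14} found minimizers in $\Aminus$ for $\mu<1$, and D\"oring and Melcher~\cite{DM17} asked whether they are axially symmetric and unique.
Li and Melcher~\cite{LM18} proved local minimality of the axisymmetric skyrmion for small $\mu$.
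The global question was recently answered by Duan~\cite{Dua26}, whose work is the starting point of the present paper.
Let $f_\mu$ be the monotone radial profile and $a_0=-f_\mu'(0)$.
Duan writes the energy density as a null Lagrangian plus a quadratic remainder, and shows that the remainder is positive when $a_0\ge1$.
This is the case exactly for $\mu\le\mucal$, where $1<\mucal<4/\pi$; the numerical value reported in~\cite{Dua26} is $\mucal\approx1.1714$.
The same paper shows that the energy is unbounded from below on $\Aminus$ for $\mu>4/\pi$.

Calibrations of the same form were constructed by Di Fratta, Muratov, Simon and Slastikov~\cite{DMSS26} for the easy-axis energy at zero field, in the full range of that model.
Li~\cite{Li26} treated a combination of field and anisotropy, and also obtained quantitative stability.
For \eqref{energy}, the explicit range in~\cite{Li26} is $\mu\le3/4$, and \cite[Remarks~1.3]{Li26} notes that the pointwise bound holds if and only if $a_0\ge1$.
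Thus $\mucal$ is the exact limit of this method.
We know of no earlier result on symmetry, or even on the existence of minimizers, for $\mucal<\mu\le4/\pi$.

Our main result shows that symmetry does not end at $\mucal$.

\begin{theorem}[Symmetry beyond the calibration]\label{main}
There is a number $\mu_*$ with
\[
\mu_*\ge\frac65\qquad\text{and}\qquad\mu_*>\mucal
\]
such that the following holds whenever $\mu=|\kappa|/\sqrt h\le\mu_*$, and in particular whenever $h\ge\frac{25}{36}\kappa^2$.
The infimum of $E_{\kappa,h}$ on $\Aminus$ is attained, and the minimizers are exactly the fields
\[
m_{\kappa,h,a}(x)=\Big(\operatorname{sign}(\kappa)\sin f_\mu(\sqrt h\,|x-a|)\,\frac{J(x-a)}{|x-a|},\ \cos f_\mu(\sqrt h\,|x-a|)\Big),\qquad a\in\R^2 .
\]
\end{theorem}

The second result determines the exact range in which the minimization problem has a finite value.

\begin{theorem}[The threshold for boundedness]\label{threshold}
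Let $\gamma=32\,\mathsf G-\frac{16}3-8\pi\log2\approx6.557$, where $\mathsf G$ is Catalan's constant.
If $\mu=|\kappa|/\sqrt h\le4/\pi$, then for all $d\in\mathbb Z$ and $m\in\mathcal A_d$,
\begin{equation}\label{lower}
E_{\kappa,h}(m)\ge\frac{\pi\mu}4\,\gamma\,d+\Big(1-\frac{\pi\mu}4\Big)E_{0,h}(m).
\end{equation}
For every $d$, the energy is bounded from below on $\mathcal A_d$ if and only if $h\ge\pi^2\kappa^2/16$.
In this range the uniform state $e_3$ minimizes the energy on $\mathcal A_0$, and it is the only minimizer if $h>\pi^2\kappa^2/16$.
\end{theorem}

Neither theorem depends on the numerical value of $\mucal$, and the proofs involve no numerical integration.
In view of Theorem~\ref{threshold}, one would like to have Theorem~\ref{main} with $\mu_*=4/\pi\approx1.273$.
We expect this to be true, but we have not proved it.
At $\mu=4/\pi$ a straight $360^\circ$ wall has zero energy, so a proof must be sharp both for the skyrmion and for arbitrarily long walls.
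Moreover, simulations near this value show nonsymmetric local minimizers of degree $-1$~\cite{KKRB23}.

\paragraph{Strategy and new ingredients.}
Let $B_f$ be the Bloch skyrmion. Where $m\ne e_3$, put $\psi=B_f^{-1}\circ m$.
The \emph{center map} $x-\psi(x)$ gives the center of the translate of $B_f$ that agrees with $m$ at $x$.
It appears in the equality cases of \cite{Dua26,DMSS26,Li26}.
The remainder of the calibration is a quadratic form in the gradient of this map.
When $a_0<1$, the form is indefinite near the south pole, because the coefficient of the Jacobian of the center map is too large there.

We split off a multiple $W(|\psi|)$ of this Jacobian and treat it nonlocally.
Its integral over $\{|\psi|<r\}$ is the signed area enclosed by a closed curve, so the isoperimetric inequality applies.
This alone is not enough.
It bounds the area by the square of a length, which is useless when the level set is long.
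We therefore apply it to a modified center map, adapted to the length of the level set, and combine it with a bound from the divergence theorem that is linear in the length.
The outcome, Lemma~\ref{level}, holds for every smooth map of degree $-1$ with no restriction on its shape, and it is the main new ingredient.
It is a reverse isoperimetric inequality in the spirit of those for the elastic energy of a curve~\cite{Gag83,BH17,FKN16}, though we use none of these results.

Lemma~\ref{level} reduces minimality to a differential inequality for $W$ along the profile, which we verify with an explicit quadratic $W$.
Theorem~\ref{threshold} comes from a calibration in which the $360^\circ$ wall replaces the skyrmion.
The analogous use of the $180^\circ$ wall in the easy-axis model is due to~\cite[Proposition~7.1]{DMSS26}.

\paragraph{Outline.}
Section~\ref{sec:profile} collects what we need about the profile, and Section~\ref{sec:identity} rewrites the identity of~\cite{Dua26} in terms of $\psi$.
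The inequality on level sets is proved in Section~\ref{sec:level}, and it is turned into a criterion for minimality in Section~\ref{sec:criterion}.
In Sections~\ref{sec:slope} and~\ref{sec:weight} we estimate the profile and check the criterion.
Section~\ref{sec:wall} contains the calibration by the wall, and Section~\ref{sec:proofs} the proofs of the two theorems.

\section{Bloch fields and the profile equation}\label{sec:profile}

Until Section~\ref{sec:proofs} we work with $E_\mu=E_{\mu,1}$.
The Bloch field $B_f(x)=(\sin f(|x|)\,Jx/|x|,\cos f(|x|))$ is a critical point when
\begin{equation}\label{ode}
\mathcal L_\mu f:=-f''-\frac{f'}r+\frac{\sin f\cos f}{r^2}-\frac{2\mu\sin^2f}r+\sin f=0 .
\end{equation}
A \emph{profile} is a solution with $f(0)=\pi$, $f(\infty)=0$, $f'<0$, and finite exchange and Zeeman energy.
We attach to it the functions
\begin{equation}\label{notation}
\begin{gathered}
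A=-f',\qquad \beta=\frac{\sin f}r,\qquad M=2\sin\frac f2,\qquad K=\frac12(M^2-A^2-\beta^2),\\
p=A+\beta,\qquad q=A-\beta,\qquad k=\frac A\beta,\qquad y=1+\cos f .
\end{gathered}
\end{equation}
The variable $y$ increases from $0$ to $2$ with $r$, and $M^2=2(2-y)$, $\sin^2f=y(2-y)$.

\begin{proposition}[Duan~\cite{Dua26}]\label{known}
For $0<\mu\le\sqrt2$ there is exactly one profile $f=f_\mu$, and $B_f\in\Aminus$ is smooth. Moreover:
\begin{enumerate}
\item[(a)] $f_\mu$ and $a_0=-f_\mu'(0)>0$ depend continuously on $\mu$, and $f=\pi-a_0r+c_3r^3+O(r^5)$ as $r\to0$.
The expansion may be differentiated and is locally uniform in $\mu$.
We have $a_0\ge1$ if and only if $\mu\le\mucal$, and then the minimizers of $E_\mu$ on $\Aminus$ are the translates of $B_f$.
\item[(b)] $f=O(e^{-r})$ and $A/f=1+O(1/r)$ as $r\to\infty$.
Also $f<2\arctan(4\mu/r)$ for all $r>0$, and $f\le\frac18e^{-3(r-200)/4}$ for $r\ge200$.
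\item[(c)] $0<y(2-y)(k^2-1)\le2\mu^2(y^2-y^3/3)$ for all $r>0$.
\item[(d)] $0<q<M$ for all $r>0$. If $p>M$ at some radius, then $p>M$ at all larger radii.
\end{enumerate}
\end{proposition}

Parts (a) and (b) are contained in Lemmas~2.2, A.2, A.4, A.6 and Propositions~8.1, 8.3 of~\cite{Dua26}.
Part (c) is the two-sided bound for the stress $r^2(A^2-\beta^2)$ in the proof of Lemma~A.4 there; it gives $q>0$.
The rest of (d) is in the proof of Lemma~3.2 there.
That proof shows that $M-q$ and $p-M$, multiplied by positive integrating factors, increase on a (possibly empty) initial interval and then decrease strictly to $0$.
The first product starts at $0$.
The hypothesis $a_0\ge1$ serves only to fix the sign of the initial value of the second.

Equation \eqref{ode} and the definitions give
\begin{equation}\label{system}
rA'=-A-\beta\cos f+r\sin f\,(2\mu\beta-1),\qquad r\beta'=-A\cos f-\beta,\qquad MM'=-A\sin f .
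\end{equation}
In the variable $y$, it follows that
\begin{equation}\label{ysystem}
r\frac{\dd y}{\dd r}=ky(2-y),\qquad
\frac{\dd}{\dd y}\log\frac\beta M=\frac{1-y/2-1/k}{y(2-y)},\qquad
p\frac{\dd p}{\dd y}=\frac1k\Big(2\mu p-1-\frac{p^2}{2-y}\Big)-1 .
\end{equation}

\section{The energy identity}\label{sec:identity}

Let $\mathcal D_d$ be the set of smooth maps in $\mathcal A_d$ that equal $e_3$ outside a compact set.
It is dense in $\mathcal A_d$ for the $H^1$ distance~\cite[\S2]{Mel14}, and the energy is continuous for this distance.

The map $B_f$ is a diffeomorphism of $\R^2$ onto $\mathbb S^2\setminus\{e_3\}$. On $\{m\ne e_3\}$ we write
\[
\psi=B_f^{-1}\circ m=\rho\,\xi,\qquad\rho=|\psi|,\qquad\xi=(\cos\phi,\sin\phi),
\]
where $\phi$ is defined locally, and we set
\[
U=\nabla\rho,\qquad V=-\rho\,J\nabla\phi,\qquad X=\xi-U,\qquad Y=\xi-V .
\]
On $\{\psi=0\}$, where $\nabla\psi=0$ almost everywhere, we take $\xi=(1,0)$ and $U=V=0$.
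Then $\nabla\psi=\xi\otimes U+J\xi\otimes JV$, so that almost everywhere
\begin{equation}\label{minors}
\diver\psi=\xi\cdot(U+V),\qquad\det\nabla\psi=U\cdot V,\qquad\det\nabla(x-\psi)=X\cdot Y .
\end{equation}
In particular $X=Y=0$ means $\nabla\psi=I$.
For $m\in\mathcal D_{-1}$, the map $\psi$ is smooth and proper, and it has degree one.

Functions of $r$ are evaluated at $\rho(x)$ when they appear in an integral over the plane.
The following is the identity of \cite[Lemmas~5.1 and~6.2]{Dua26}.
We recall its proof, since it is stated there only for $a_0\ge1$.

\begin{lemma}[Energy identity]\label{identity}
For $0<\mu\le\sqrt2$ and $m\in\mathcal D_{-1}$,
\[
E_\mu(m)-E_\mu(B_f)=\int_{\{m\ne e_3\}}\mathcal R\dd x,\qquad
\mathcal R=\frac12\big(A^2|X|^2+\beta^2|Y|^2\big)+K\,X\cdot Y .
\]
\end{lemma}
\begin{proof}
The energy density vanishes almost everywhere on $\{m=e_3\}$. Elsewhere it equals
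\[
e=\tfrac12\big(A^2|U|^2+\beta^2|V|^2\big)-2\mu A\sin^2f\;\xi\cdot U+\tfrac12M^2 .
\]
Put $G=K+\beta^2$. By \eqref{system}, $(rG)'=A^2+K-2\mu A\sin^2f$.
Since $\diver(G\psi)=(rG)'\,\xi\cdot U+G\,\xi\cdot V$, expanding $\mathcal R$ gives
\[
e=\mathcal R+\diver(G\psi)-K\det\nabla\psi .
\]
By Proposition~\ref{known}(a),(b), the quotients $(rG)'/A$, $G/\beta$ and $K/(A\beta)$ are bounded, and $r^2G\to0$ at infinity.
Moreover $A|U|\le|\nabla m|$ and $\beta|V|\le|\nabla m|$.
Hence $G\psi$, extended by zero, is Lipschitz with compact support, and its divergence integrates to zero.
The last term is integrable.
Since $\psi$ has degree one, $\int K\det\nabla\psi=\int_{\R^2}K(|x|)\dd x$.
For $B_f$ itself $\mathcal R=0$, and the same computation gives $E_\mu(B_f)=-\int_{\R^2}K(|x|)\dd x$.
\end{proof}

At $r=0$ we have $K=2-a_0^2$ and $A=\beta=a_0$. Thus $\mathcal R$ is indefinite near the core when $a_0<1$.

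\section{An inequality on level sets}\label{sec:level}

A quadratic form $\cQ(\eta,\zeta)$ in two real variables acts on pairs of vectors by $\cQ(X,Y)=\cQ(X_1,Y_1)+\cQ(X_2,Y_2)$.
This does not depend on the choice of orthonormal basis.
For $m\in\mathcal D_{-1}$ and $r>0$, put
\[
\Omega_r=\{\rho<r\},\qquad\Gamma_r=\partial\Omega_r,\qquad
P(r)=-\int_{\Omega_r}\Big(X\cdot Y+\frac12|X+Y|^2\Big)\dd x .
\]
We use the isoperimetric inequality in the form of Hurwitz; see~\cite{Oss78}.
It states that a finite family of closed curves of total length $\ell$, not necessarily simple, encloses a total signed area of modulus at most $\ell^2/4\pi$.

\begin{lemma}[Level set inequality]\label{level}
Let $0.4\le\omega\le1.1$, and let $\cQ$ be a quadratic form with
\begin{equation}\label{Qhyp}
\cQ(\eta,\zeta)\ge\max\{\eta^2,\ \zeta^2,\ \omega^2(\eta-\zeta)^2\}\qquad(\eta,\zeta\in\R).
\end{equation}
If $m\in\mathcal D_{-1}$ and $r>0$ is a regular value of $\rho$, then
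\[
P(r)\le\frac{4r}{5\omega}\,\mathcal E,\qquad\text{where }\ \mathcal E=\int_{\Gamma_r}\frac{\cQ(X,Y)}{|U|}\dd s .
\]
\end{lemma}
\begin{proof}
Write $P(r)=\pi r^2\theta$; we may assume $\theta>0$.
The set $\Gamma=\Gamma_r$ is a finite union of smooth closed curves, with outer normal $\nu=U/|U|$ and tangent $\tau=J\nu$.
Subscripts $\nu$ and $\tau$ denote components.
On $\Gamma$ we have
\[
X_\nu=\xi_\nu-|U|,\qquad X_\tau=\xi_\tau,\qquad V_\nu=r\,\partial_\tau\phi .
\]
Since $\psi$ has degree one, $\int_\Gamma V_\nu=2\pi r$ and $\int_{\Omega_r}\det\nabla\psi=\pi r^2$. Put
\[
S=|\Omega_r|,\qquad\Phi=\int_\Gamma|U|,\qquad L=\int_\Gamma\xi_\nu=2\pi r(1+\lambda),
\]
where the last equality defines $\lambda$. The divergence theorem gives $\int_{\Omega_r}\diver\psi=rL$. By \eqref{minors},
\begin{equation}\label{XY}
-\int_{\Omega_r}X\cdot Y=rL-\pi r^2-S .
\end{equation}

\emph{Means and fluctuations.} We have $\int_\Gamma X_\nu=L-\Phi$ and $\int_\Gamma Y_\nu=2\pi r\lambda$. The functions
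\[
\eta=X_\nu-\frac{L-\Phi}\Phi\,|U|,\qquad\zeta=Y_\nu-\frac{2\pi r\lambda}\Phi\,|U|
\]
therefore have integral zero on $\Gamma$. Define $z\ge0$ and $e_1\ge0$ by
\[
(2\pi r)^2z^2=\cQ(L-\Phi,\,2\pi r\lambda),\qquad
(2\pi r)^2e_1=\Phi\int_\Gamma\frac{\cQ(\eta,\zeta)+\cQ(X_\tau,Y_\tau)}{|U|}.
\]
When $\mathcal E$ is expanded, the mixed terms integrate to zero. Together with \eqref{Qhyp} this gives
\begin{equation}\label{split}
\Phi\,\mathcal E=(2\pi r)^2(z^2+e_1),\qquad|\lambda|\le z,\qquad\Phi\le2\pi r\Big(1+\frac z\omega\Big).
\end{equation}

\emph{The linear bound.} Since $\xi\cdot(X+Y)=2-\diver\psi$, the Cauchy--Schwarz inequality gives $\int_{\Omega_r}|X+Y|^2\ge(2S-rL)^2/S$. By \eqref{XY},
\[
P(r)\le3rL-\pi r^2-3S-\frac{r^2L^2}{2S}\le(3-\sqrt6)\,rL-\pi r^2 .
\]
As $6-2\sqrt6<1.102$ and $\lambda\le z$, we obtain
\begin{equation}\label{linear}
\theta\le\bar\theta:=1.102\,z+0.102 .
\end{equation}

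\emph{The isoperimetric bound.} Consider the map $c=x-(1+\lambda)\psi$.
The signed area enclosed by $c(\Gamma)$ is
\[
\int_{\Omega_r}\det\nabla c=S-(1+\lambda)rL+(1+\lambda)^2\pi r^2=S-\pi r^2(1+\lambda)^2\le-\pi r^2(\theta+\lambda^2),
\]
where the inequality follows from \eqref{XY}.
On $\Gamma$ we have $\partial_\tau c=J(\nu-(1+\lambda)V_\nu\,\xi)$, and hence
\[
|\partial_\tau c|^2=\big(\xi_\nu-(1+\lambda)V_\nu\big)^2+X_\tau^2 .
\]
The function $\xi_\nu-(1+\lambda)V_\nu=Y_\nu+\lambda(Y_\nu-X_\nu)-\lambda|U|$ differs from $\zeta+\lambda(\zeta-\eta)$ by a constant multiple of $|U|$.
Both functions have integral zero, so they are equal.
By \eqref{Qhyp},
\[
|\partial_\tau c|^2\le\Big(1+\frac{|\lambda|}\omega\Big)^2\big(\cQ(\eta,\zeta)+\cQ(X_\tau,Y_\tau)\big).
\]
The squared length of $c(\Gamma)$ is at most $\Phi\int_\Gamma|\partial_\tau c|^2/|U|$.
The isoperimetric inequality thus yields $\theta+\lambda^2\le(1+|\lambda|/\omega)^2e_1$.
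Since $(1+|\lambda|/\omega)^2\le(\theta+\lambda^2)(\theta^{-1}+\omega^{-2})$, we conclude that
\begin{equation}\label{iso}
e_1\ge\frac{\theta\,\omega^2}{\omega^2+\theta}.
\end{equation}

\emph{Conclusion.} We have the elementary bounds
\[
\frac{z^2}{\bar\theta}\ge\frac z{1.102}-\frac{0.102}{1.102^2}\ge0.907\,z-0.084,\qquad
\frac{\omega^2}{\omega^2+\bar\theta}\ge\omega-\frac{\omega^2+\bar\theta}4 .
\]
By \eqref{linear} and \eqref{iso},
\[
\frac{z^2+e_1}\theta\ge0.63\,z+\omega-\frac{\omega^2}4-0.11\ge\frac58(z+\omega).
\]
The last step uses $\frac38\omega-\frac14\omega^2-0.11=\frac14(\omega-0.4)(1.1-\omega)\ge0$.
Now \eqref{split} gives
\[
\mathcal E\ge2\pi r\,\omega\,\frac{z^2+e_1}{z+\omega}\ge\frac54\pi r\omega\theta=\frac{5\omega}{4r}P(r).\qedhere
\]
\end{proof}

\section{A criterion for minimality}\label{sec:criterion}

\begin{proposition}[Conditional classification]\label{criterion}
Let $0<\mu\le\sqrt2$ and $r_1>0$. Let $W\in C^1([0,r_1])$ be nonincreasing, with $W(r_1)=0$ and $6W<M^2$. Put
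\[
u=\frac12(p^2-M^2)+W,\qquad N=\sqrt{M^2-6W},\qquad\Delta=\frac12u\,(N^2-q^2)-Wq^2 .
\]
Assume that on $(0,r_1]$
\begin{equation}\label{crit}
0.4\le\frac AN\le1.1\qquad\text{and}\qquad\Delta>\frac85\,r\,|W'|\,AN .
\end{equation}
Then the minimizers of $E_\mu$ on $\Aminus$ are exactly the translates of $B_f$.
\end{proposition}
\begin{proof}
Extend $W$ by zero and consider the forms
\[
\cQ_r(\eta,\zeta)=(A^2-W)\eta^2+2(K-2W)\eta\zeta+(\beta^2-W)\zeta^2 .
\]
A direct computation shows that $\cQ_r$ has determinant $\Delta$ and that $\cQ_r(1,1)=N^2>0$.
For $r\ge r_1$ we have $\Delta=\frac14(p^2-M^2)(M^2-q^2)$.
This is positive at $r_1$ by \eqref{crit}, and hence for all $r\ge r_1$ by Proposition~\ref{known}(d).
So $\cQ_r$ is positive definite for every $r>0$. Inverting its matrix, we find
\[
\Delta\,\eta^2\le(\beta^2-W)\cQ_r,\qquad\Delta\,\zeta^2\le(A^2-W)\cQ_r,\qquad\Delta\,(\eta-\zeta)^2\le N^2\cQ_r .
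\]
Since $\beta<A$ and $W\ge0$, the form $A^2\cQ_r/\Delta$ satisfies \eqref{Qhyp} with $\omega=A/N$.

\emph{Smooth maps.} Let $m\in\mathcal D_{-1}$.
We have $\mathcal R=\frac12\cQ_\rho(X,Y)+W(X\cdot Y+\frac12|X+Y|^2)$.
By Lemma~\ref{identity} and Fubini's theorem,
\[
E_\mu(m)-E_\mu(B_f)=\frac12\int_{\{m\ne e_3\}}\cQ_\rho(X,Y)\dd x-\int_0^{r_1}|W'(r)|\,P(r)\dd r .
\]
Let $\vartheta=8r|W'|AN/(5\Delta)<1$ on $(0,r_1]$, and $\vartheta=0$ for $r>r_1$.
By Sard's theorem and Lemma~\ref{level}, for almost every $r\in(0,r_1)$,
\[
|W'(r)|\,P(r)\le\frac{\vartheta(r)}2\int_{\Gamma_r}\frac{\cQ_r(X,Y)}{|U|}\dd s .
\]
We integrate this with the coarea formula.
On $\{m=-e_3\}$ we have $\cQ_0(X,Y)=N(0)^2>0$, so this set may be discarded. We obtain
\begin{equation}\label{comparison}
E_\mu(m)-E_\mu(B_f)\ge\frac12\int_{\{m\ne\pm e_3\}}(1-\vartheta)\,\cQ_\rho(X,Y)
\ge\int_{\{m\ne\pm e_3\}}b(\rho)\big(|X|^2+|Y|^2\big),
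\end{equation}
with a continuous function $b>0$ on $(0,\infty)$ that does not depend on $m$.

\emph{General maps.} Let $m\in\Aminus$, and choose $m_j\in\mathcal D_{-1}$ converging to $m$ in $H^1$.
We may assume that $m_j\to m$ and $\nabla m_j\to\nabla m$ almost everywhere.
Away from the poles, $\rho$, $X$ and $Y$ are continuous functions of $(m,\nabla m)$.
By Fatou's lemma, the inequality between the outer terms of \eqref{comparison} holds for $m$.
Thus $B_f$ and its translates are minimizers.

\emph{Equality.} We argue as in \cite[Proposition~7.1]{Dua26}.
If $m$ is a minimizer, then $X=Y=0$ almost everywhere on $\{m\ne\pm e_3\}$, and there $|\nabla m|^2=A^2+\beta^2$ is bounded.
So $m$ is Lipschitz, and $\nabla\psi=I$ on the open set $\{m\ne\pm e_3\}$.
This set is nonempty because $Q(m)\ne0$.
On one of its components $O$ we have $m=B_f(\cdot-a)$ for some $a$.
By continuity $\partial O\subset\{a\}$, and hence $O=\R^2\setminus\{a\}$.
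\end{proof}

\section{The slope at the origin}\label{sec:slope}

To verify \eqref{crit} we need an accurate lower bound for $a_0$.
As in \cite[Lemma~3.1]{Dua26}, we compare the profile with an explicit supersolution.
In this section and the next, decimal numbers denote exact rationals.

\begin{lemma}\label{slope}
If $0<\mu\le6/5$, then $a_0>1.14/\mu$.
\end{lemma}
\begin{proof}
Fix $\mu_0\le6/5$, and put $\Lambda=6/(5\mu_0)\ge1$ and $x=r^2/10$. Let
\[
\chi(r)=2\operatorname{arccot}\big(\Lambda r\,g(x)\big),\qquad g(x)=0.475+0.762x+0.7x^2+0.16x^3 .
\]
Then $\chi$ decreases from $\pi$ to $0$, decays like $r^{-7}$, and has $-\chi'(0)=0.95\Lambda=1.14/\mu_0$.

\emph{The supersolution.} With primes on $g$ denoting $\mathrm d/\mathrm dx$, substitution in \eqref{ode} gives
\[
\mathcal L_\mu\chi=\frac{2\Lambda r}{(1+\Lambda^2r^2g^2)^2}\Big(g+\tfrac45g'+\tfrac25xg''-4\mu\Lambda g^2+10\Lambda^2xg\,\mathcal B\Big),
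\]
where
\begin{align*}
\mathcal B&=g^2+\tfrac25xgg''-\tfrac45xg'^2\\
&=0.225625+0.5253848x+0.147884x^2-0.249808x^3+0.01704x^4+0.10112x^5+0.0256x^6 .
\end{align*}
We have $\mathcal B>0$ for $x\ge0$, because $0.5-0.25x^2+0.1x^4>0$.
For $\mu\le\mu_0$ the parenthesis is therefore at least
\[
\mathcal P=g+\tfrac45g'+\tfrac25xg''-\tfrac{24}5g^2+10xg\,\mathcal B .
\]
Let $\mathcal S=0.19-0.79x-0.09x^2+0.81x^3+0.57x^4$.
The table lists the coefficients of $x^j$ in $10^4\mathcal P$, rounded down, and those in $10^4x\mathcal S^2$.
\[
\begin{array}{c|rrrrrrrrrrr}
j&0&1&2&3&4&5&6&7&8&9&10\\\hline
10^4\mathcal P&16&389&-2963&5950&4565&-10220&-10248&6117&9301&3409&409\\
10^4x\mathcal S^2&0&361&-3002&5899&4500&-10551&-10464&5535&9234&3249&0
\end{array}
\]
Hence $\mathcal P\ge0.0016+x\mathcal S^2$ for $x\ge0$.
It follows that, for $\mu\le\mu_0$, $\mathcal L_\mu\chi$ is positive on $(0,\infty)$ and $\mathcal L_\mu\chi/r$ has a positive limit at $r=0$.

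\emph{Continuation in $\mu$.} Let $I$ be the set of $\mu\in(0,\mu_0]$ with $f_\mu\le\chi$ on $(0,\infty)$.
It is closed in $(0,\mu_0]$.
It contains all small $\mu$ by Proposition~\ref{known}(b): the uniform exponential bound gives $f_\mu<\chi$ outside a fixed interval $(0,R]$, and $2\arctan(4\mu/r)\le\chi$ on $(0,R]$ when $\mu$ is small.

Let $\mu\in I$. At a point $r>0$ with $f_\mu=\chi$ we would have $\mathcal L_\mu\chi=-(\chi-f_\mu)''\le0$. So $f_\mu<\chi$.
Also $a_0\ge-\chi'(0)$.
If equality held, then $\chi-f_\mu=\delta r^3+O(r^5)$ with $\delta\ge0$.
Comparing the expansions at the origin would give $\mathcal L_\mu\chi=-8\delta r+O(r^3)$, a contradiction.
Thus $a_0>-\chi'(0)$.
By the uniform expansion at the origin and the uniform decay at infinity, both strict inequalities persist for nearby $\mu$.
Hence $I$ is open, $I=(0,\mu_0]$, and $a_0>1.14/\mu_0$ at $\mu=\mu_0$.
\end{proof}

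\section{The choice of the weight}\label{sec:weight}

We now regard the functions in \eqref{notation} as functions of $y$.

\begin{lemma}[Bounds near the core]\label{core}
Let $\mu\le6/5$ and $a_0\le1$. For $0<y\le1.2$,
\begin{equation}\label{upperbounds}
1<k\le1+\tfrac34y,\qquad\beta^2\le0.272\,M^2,\qquad q^2\le0.306\,y^2(2-y).
\end{equation}
Moreover,
\begin{equation}\label{lowerbounds}
p\ge p_0(y):=1.9+0.36y-0.46y^2\quad(y\le0.75),\qquad p\ge1.2\,M\quad(0.75\le y\le1.2).
\end{equation}
\end{lemma}
\begin{proof}
\emph{Upper bounds.} By Proposition~\ref{known}(c), $0<k^2-1\le y(2.88-0.96y)/(2-y)$.
The right side is at most $(1+\frac34y)^2-1$, because $0.12+0.585y-0.5625y^2\ge0$ on $[0,1.2]$.
Then \eqref{ysystem} gives
\[
\frac{\dd}{\dd y}\log\frac\beta M\le\frac{\frac14-\frac38y}{(1+\frac34y)(2-y)}\le\frac12\Big(\frac14-\frac38y\Big)_+ ,
\]
since the denominator is at least $2$ for $y\le2/3$.
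The right side has integral $1/24$, and $\beta/M=a_0/2\le1/2$ at $y=0$.
So $\beta^2\le\frac14e^{1/12}M^2\le0.272M^2$.
The bound on $q=(k-1)\beta$ follows.

\emph{The first lower bound.} By Lemma~\ref{slope}, $\mu>1.14$, so $\epsilon=1.2-\mu\in[0,0.06]$.
The same lemma gives $p(0)=2a_0>2.28/\mu\ge1.9+1.5\epsilon$.
We show that $p>\tilde p:=p_0+\epsilon(1.5-2y)$ on $[0,0.75]$.
Note that $p_0\le\tilde p\le p_1:=p_0+0.09-0.12y$ there.

At a first point of contact, $p=\tilde p$ and $\mathrm dp/\mathrm dy\le p_0'-2\epsilon$.
By \eqref{ysystem} and $k>1$,
\[
\frac1k\Big(2.4\tilde p-1-\frac{\tilde p^2}{2-y}\Big)\le1+\tilde p\,p_0' .
\]
The right side is positive, since $p_0'\ge-0.33$ and $0<\tilde p<2.1$. Hence $\mathcal F(\tilde p)\le0$, where
\[
\mathcal F(t)=(2-y)\Big(2.4t-1-\big(1+\tfrac34y\big)(1+t\,p_0')\Big)-t^2 .
\]
But $\mathcal F$ is concave in $t$, and
\begin{align*}
\mathcal F(p_0)&=0.142-0.8052y+1.6122y^2-0.3766y^3-0.7958y^4+0.3174y^5,\\
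\mathcal F(p_1)&=0.1591-0.9486y+1.9215y^2-0.6367y^3-0.713y^4+0.3174y^5 .
\end{align*}
On $[0,0.75]$, the terms of degree at least three are bounded from below by $-0.8y^3$ and $-y^3$, respectively. Therefore
\begin{align*}
\mathcal F(p_0)&\ge(1.07-0.8y)(y-\tfrac13)^2+0.023-0.003y>0,\\
\mathcal F(p_1)&\ge(1.25-y)(y-\tfrac13)^2+0.02-0.005y>0,
\end{align*}
which is a contradiction.

\emph{The second lower bound.} At $y=0.75$ we have $p\ge1.91125>1.2\sqrt{2.5}=1.2M$.
At a point of $[0.75,1.2]$ where $p=1.2M$, \eqref{ysystem} gives
\[
\frac12\frac{\dd}{\dd y}\big(p^2-1.44M^2\big)=0.44+\frac{2.4\mu M-3.88}k>0,
\]
because $k>1$ and $2.4\mu M\ge2.736\sqrt{1.6}>3.46$. So there is no first point of this kind.
\end{proof}

\begin{proposition}\label{explicit}
Let $\mu\le6/5$ and $a_0\le1$. Then the hypotheses of Proposition~\ref{criterion} hold for
\[
W=(1.2-y)(0.1625-0.1125y)=0.195-0.2975y+0.1125y^2,\qquad0\le y\le1.2 .
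\]
\end{proposition}
\begin{proof}
The function $W$ is decreasing, and $N^2=2.83-0.215y-0.675y^2\in[1.6,2.83]$.
By Lemma~\ref{core}, $A\ge p/2\ge0.75$ and $A^2\le0.544(2-y)(1+\frac34y)^2\le1.68$.
This gives the first condition in \eqref{crit}.

\emph{Lower bounds for $u$.} Since $M^2>2W$, both $u$ and $u/p$ increase with $p$ for fixed $y$.
For $p=p_0$ we have $u=y(1.3865-0.6967y-0.1656y^2+0.1058y^3)$, and for $y\le0.75$,
\[
\frac uy-(0.7-0.38y)p_0=0.0565-0.2267y+0.2932y^2-0.069y^3\ge0.0565-0.2267y+0.2414y^2 .
\]
The last polynomial has negative discriminant. By \eqref{lowerbounds}, it follows that
\begin{equation}\label{ubounds}
\frac u{py}\ge0.7-0.38y\quad(y\le0.75),\qquad u\ge0.22M^2+W\quad(y\ge0.75).
\end{equation}

\emph{A lower bound for $\Delta$.} We claim that $2Wq^2/u\le0.05$.
For $y\le0.75$ we have $p\ge1.9$ and $W\le1.9(0.7-0.38y)(0.15-0.1y)$; the difference of the two sides is $0.0045+0.0562y-0.0403y^2$.
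Hence $2Wq^2/u\le0.306\,y(2-y)(0.3-0.2y)$.
This is less than $0.05$, by the inequality of the means applied to $2.5y$, $2-y$ and $2.25-1.5y$.
For $y\ge0.75$ we have $u\ge0.44(2-y)$, so that
\[
\frac{2Wq^2}u\le1.4\;y(1.2-y)\;y(0.1625-0.1125y)\le1.4\cdot0.36\cdot0.06<0.05 .
\]
Together with \eqref{upperbounds}, the claim gives
\[
2\Delta\ge u\,\Theta,\qquad\Theta=N^2-0.306y^2(2-y)-0.05=2.78-0.215y-1.287y^2+0.306y^3 .
\]
Note that $\Theta>1$ on $[0,1.2]$.

\emph{Reduction.} By \eqref{ysystem} and $A=pk/(1+k)$,
\[
r|W'(r)|\,A=y\,p\,(0.2975-0.225y)\,\frac{(2-y)k^2}{1+k}.
\]
The last factor is at most $1.21$. Indeed, it increases with $k$, and
\[
1.21\big(2+\tfrac34y\big)-(2-y)\big(1+\tfrac34y\big)^2=0.5625\,y(y-0.6)^2+\big(0.42-1.295y+1.05y^2\big)>0 .
\]
Since $\frac{16}5\cdot1.21\,(0.2975-0.225y)\le1.152-0.871y$, it remains to prove
\begin{equation}\label{goal}
\frac u{py}\,\Theta>(1.152-0.871y)\,N .
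\end{equation}

\emph{The case $y\le0.75$.} Here we use $N\le(N^2+2.56)/3.2\le1.685-0.067y-0.21y^2$.
By \eqref{ubounds}, the left side of \eqref{goal} minus the right side is at least
\begin{align*}
&(0.7-0.38y)\Theta-(1.152-0.871y)(1.685-0.067y-0.21y^2)\\
&\qquad=0.00488+0.337919y-0.635637y^2+0.52035y^3-0.11628y^4\\
&\qquad>y\,(0.33-0.64y+0.43y^2)\ge0 .
\end{align*}

\emph{The case $0.75\le y\le1.2$.} We have $MN\le\frac12(M^2+N^2)=M^2-3W$ and $M^2\le2.5$.
The convex function $W$ lies above its tangent at $y=0.9$, which is $0.103875-0.095y$. Hence
\[
\frac{1.2\,u}{pN}\ge\frac{0.22M^2+W}{M^2-3W}\ge0.22+0.664\,W\ge0.288-0.063y .
\]
The polynomial $\Theta$ is concave on this interval, and its values at the endpoints show that $\Theta\ge3.4-1.836y$.
Thus \eqref{goal} follows from
\[
(0.288-0.063y)(3.4-1.836y)-1.2y(1.152-0.871y)=0.9792-2.125368y+1.160868y^2>0,
\]
which holds because the discriminant is negative.
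\end{proof}

The next statement ensures that the criterion reaches beyond $\mucal$, whatever the exact value of $\mucal$ may be.

\begin{proposition}\label{open}
There is $\varepsilon>0$ such that Proposition~\ref{criterion} applies for $\mucal\le\mu\le\mucal+\varepsilon$.
\end{proposition}
\begin{proof}
By Proposition~\ref{known}(a), $(A,\beta,M)=(a_0,a_0,2)+O(y)$ uniformly for $\mu$ near $\mucal$, and $a_0\to1$ as $\mu\to\mucal$.
By \eqref{ysystem}, the derivative of $\frac12(p^2-M^2)$ with respect to $y$ tends to $4\mucal-3>1$ as $(\mu,y)\to(\mucal,0)$.
So there is $y_1\in(0,\frac12)$ such that, for $\mu$ near $\mucal$ and $y\le y_1$,
\[
\tfrac12(p^2-M^2)\ge2(a_0^2-1)+y,\qquad q^2\le y,\qquad0.45\le A/M\le0.55 .
\]
Take $W=\delta(y_1-y)$, and suppose that $2(1-a_0^2)\le\delta y_1$. Then $u\ge(1-\delta)y$.
For small $\delta$ it follows that $\Delta\ge y/2$ and $0.4\le A/N\le1.1$.
On the other hand, $r|W'|AN\le C\delta y$ with $C$ independent of $\delta$ and $\mu$.
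We first fix $\delta$ so small that \eqref{crit} holds, and then choose $\varepsilon$ so that $2(1-a_0^2)\le\delta y_1$.
\end{proof}

\section{A calibration by the wall}\label{sec:wall}

\begin{proposition}\label{wall}
For every $d\in\mathbb Z$ and $m\in\mathcal A_d$, we have $E_{4/\pi}(m)\ge\gamma d$.
\end{proposition}
\begin{proof}
Let $\mu=4/\pi$. By density we may assume $m\in\mathcal D_d$.
Away from the poles, write $m=(\sin t\,n,\cos t)$ with $n=(\cos\varphi,\sin\varphi)$, and put $v=\sin t\,\nabla\varphi$.
Then the topological density is $\det(\nabla t,v)$, and the energy density is
\[
e=\tfrac12\big(|\nabla t|^2+|v|^2\big)-2\mu\sin^2t\;Jn\cdot\nabla t+\tfrac12M^2,\qquad M=2\sin\tfrac t2 .
\]
The straight wall satisfies $\nabla t=MJn$ and $v=0$. Define
\[
F(t)=\int_0^t\big(M-2\mu\sin^2\big)=4\big(1-\cos\tfrac t2\big)-\mu(t-\sin t\cos t),\qquad H(t)=-\frac{F(t)}{M\sin t}.
\]
The choice of $\mu$ gives $F(\pi)=0$, so $H$ is continuous on $[0,\pi]$.
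We have $\diver(FJn)=F'\,Jn\cdot\nabla t-(F/\sin t)\,n\cdot v$ and $\det(Jn,v)=-n\cdot v$.
With $Z=\nabla t-MJn$, these give
\begin{equation}\label{wallidentity}
e=H\det(\nabla t,v)+\diver(FJn)+\tfrac12\big(|Z|^2+|v|^2\big)-H\det(Z,v).
\end{equation}

We claim that $|H|\le1$. The two functions $M\sin t\pm F$ vanish at $0$ and $\pi$. With $\sigma=\sin(t/2)$,
\[
(M\sin t+F)'=2\sigma(1-\sigma^2)(3-4\mu\sigma),\qquad
(M\sin t-F)'=2\sigma\big(1-3\sigma^2+4\mu\sigma(1-\sigma^2)\big).
\]
The last factor on the right is concave in $\sigma$, and equals $1$ at $\sigma=0$ and $-2$ at $\sigma=1$.
So each derivative changes sign exactly once, from positive to negative.
Both functions are therefore nonnegative, which proves the claim.

Consequently, the last two terms in \eqref{wallidentity} have a nonnegative sum.
The field $FJn$ is a Lipschitz function of $m$ that vanishes at both poles, so its divergence integrates to zero.
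Almost everywhere on $\{m=\pm e_3\}$, the divergence and the topological density vanish and $e\ge0$.
The degree formula now gives
\[
E_\mu(m)\ge2\pi d\int_0^\pi H\sin t\dd t=-2\pi d\int_0^\pi\frac FM\dd t .
\]
Finally, $\int_0^\pi t/M\dd t=4\mathsf G$, and therefore $\int_0^\pi F/M\dd t=4\log2-\mu(4\mathsf G-\frac23)=-\gamma/2\pi$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Given $m=(w,m_3)$, let $\tilde m(x)=(\operatorname{sign}(\kappa)\,w,\,m_3)(x/\sqrt h)$.
The map $m\mapsto\tilde m$ is a bijection of each class $\mathcal A_d$, and
\[
E_{\kappa,h}(m)=E_\mu(\tilde m),\qquad E_{0,h}(m)=E_0(\tilde m),\qquad\mu=|\kappa|/\sqrt h .
\]
It takes the fields $m_{\kappa,h,a}$ to the translates of $B_{f_\mu}$. So it suffices to consider $E_\mu$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mu_*=\max\{6/5,\ \mucal+\varepsilon\}$, with $\varepsilon$ as in Proposition~\ref{open}.
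For $\mu\le\mucal$ the assertion is Proposition~\ref{known}(a).
For $\mucal<\mu\le\mu_*$ we have $a_0<1$, and Proposition~\ref{explicit} or Proposition~\ref{open} provides a weight $W$.
The assertion then follows from Proposition~\ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}]
The energy is affine in $\mu$, so $E_\mu=\frac{\pi\mu}4E_{4/\pi}+(1-\frac{\pi\mu}4)E_0$.
For $\mu\le4/\pi$, Proposition~\ref{wall} gives \eqref{lower}.
Since $E_0(m)>0$ unless $m=e_3$, this implies boundedness from below and the statements about $\mathcal A_0$.

For $\mu>4/\pi$, \cite[Proposition~7.3]{Dua26} states that $\inf_{\Aminus}E_\mu=-\infty$.
By density, there are maps $m_j\in\mathcal D_{-1}$ with $E_\mu(m_j)\to-\infty$.
Fix a map in $\mathcal D_{d+1}$, and insert a translate of it in the region where $m_j=e_3$.
Degrees and energies add, so $\inf_{\mathcal A_d}E_\mu=-\infty$.
\end{proof}

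\end{document}
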